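# The full Birkhoff spectrum for Hénon-like maps at the first bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Birkhoff spectrum of every continuous function, on its whole domain, for a strongly dissipative Hénon-like map at the first bifurcation parameter. The unstable Hausdorff dimension of each level set satisfies an exact conditional variational principle, and its dimension in the plane is larger by a constant. Both facts come from a dimension formula for all saturated sets. In that formula the unstable Lyapunov exponent is replaced with its lower semicontinuous envelope, which we compute.

## 1. Introduction

The Birkhoff spectrum of an observable records the dimension of the set of points with a prescribed time average. For uniformly hyperbolic conformal systems it is given by a variational principle over invariant measures. In this paper we show that the principle survives, on the whole domain of the spectrum, when a horseshoe acquires an internal tangency.

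Consider a family of Hénon-like diffeomorphisms
$$f_a(x,y)=(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad 0<b\ll1,$$
as in [T1]. Here $\Phi$ is continuous and $C^2$ in $(a,x,y)$, with bounded derivatives up to order two, and $\|D\log|\det Df_a|\|$ is bounded independently of $b$. There is a first bifurcation parameter $a^*=a^*(b)$ near $2$ [BeS, CLR]. For $a>a^*$ the non wandering set is a hyperbolic horseshoe, and $f=f_{a^*}$ has a single orbit of quadratic tangency.

Let $\Omega$ be the non wandering set of $f$, and $P,Q$ the fixed saddles near $(1/2,0)$, $(-1,0)$. Put $Z=Q$ if $f$ preserves orientation and $Z=P$ otherwise. The point of tangency $\zeta_0$ near the origin lies in $W^s(Q)\cap W^u(Z)$. Write $W^u=W^u(Z)$ and $\Omega^u=\Omega\cap W^u$. Let $\dim_H^u$ denote Hausdorff dimension with respect to arc length on $W^u$.

Each $z\in\Omega$ has a unique direction $E_z^u$ that is exponentially contracted by backward iteration. Put $J^u(z)=\|D_zf|E_z^u\|$. Let $\mathcal M(f)$ be the space of invariant Borel probability measures. For $\mu\in\mathcal M(f)$, let $h(\mu)$ be its entropy and $\lambda^u(\mu)=\int\log J^u\,d\mu$. For continuous $\varphi\colon\Omega\to\mathbb R$ set
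$$I_\varphi=\Big\{\int\varphi\,d\mu:\mu\in\mathcal M(f)\Big\},\qquad \Omega_\varphi(\beta)=\Big\{z\in\Omega:\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\varphi(f^iz)=\beta\Big\},$$
and $B_\varphi^u(\beta)=\dim_H^u(\Omega_\varphi(\beta)\cap W^u)$.

Takahasi [T1] proved that $B^u_\varphi(\beta)$ equals the last expression in the next theorem, provided $B_\varphi^u(\beta)>2/\log(1/b)$. We remove this restriction, and also the limit in $\varepsilon$. In all three theorems $b>0$ is sufficiently small.

**Theorem A.** *For every continuous $\varphi\colon\Omega\to\mathbb R$ and every $\beta\in I_\varphi$, endpoints included,*
$$B_\varphi^u(\beta)=\sup\Big\{\frac{h(\mu)}{\lambda^u(\mu)}:\int\varphi\,d\mu=\beta\Big\}=\lim_{\varepsilon\to0}\sup\Big\{\frac{h(\mu)}{\lambda^u(\mu)}:\Big|\int\varphi\,d\mu-\beta\Big|<\varepsilon\Big\}.$$
*Moreover, $B_\varphi^u$ is continuous on $I_\varphi$.*

One can also prescribe all time averages at once. Let $V(z)$ be the set of accumulation points of the measures $\frac1n\sum_{i<n}\delta_{f^iz}$. It is a nonempty compact connected subset of $\mathcal M(f)$. For any such subset $K$, the corresponding *saturated set* is $G_K=\{z\in\Omega:V(z)=K\}$. Let $e^{\chi^u}$ be the modulus of the unstable eigenvalue of $Q$, and $e^{-\chi^s}$ that of the stable eigenvalue of $Z$. Define
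$$\lambda_*(\mu)=\lambda^u(\mu)-\tfrac12\min\big\{\chi^u\mu\{Q\},\ \chi^s\mu\{Z\}\big\}.$$

**Theorem B.** *The function $\lambda_*$ is the largest lower semicontinuous function on $\mathcal M(f)$ not exceeding $\lambda^u$. For every nonempty compact connected $K\subset\mathcal M(f)$,*
$$\dim_H^u(G_K\cap W^u)=\inf_{\mu\in K}\frac{h(\mu)}{\lambda_*(\mu)}.$$

Thus the classical formula $h(\mu)/\lambda^u(\mu)$ for the dimension of the $\mu$-generic points fails exactly when $h(\mu)>0$ and $\mu$ has atoms at both $Q$ and $Z$.

The last theorem passes from the unstable slice to the plane. Put
$$\lambda^s(\mu)=\lambda^u(\mu)-\int\log|\det Df|\,d\mu,\qquad t^s=\sup_{\mu\in\mathcal M(f)}\frac{h(\mu)}{\lambda^s(\mu)}.$$

**Theorem C.** *For all $\varphi$, $\beta$ and $K$ as above,*
$$\dim_H\Omega_\varphi(\beta)=B_\varphi^u(\beta)+t^s,\qquad \dim_HG_K=\dim_H^u(G_K\cap W^u)+t^s.$$
*In particular, $\dim_H\Omega=\dim_H^u\Omega^u+t^s$.*

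The uniformly hyperbolic models for these statements are in [BaS], [O] and [MM, BV] respectively. For interval maps with critical points, formulas like those in Theorem A were obtained by Chung [C] and, in greater generality, by Arima [A]. For the present map, the dimension of $\Omega^u$ was found in [ST2] and the Lyapunov spectrum in [T2].

The factor $1/2$ in $\lambda_*$ is due to Senti and Takahasi [ST1] and Takahasi [T3]. It is shown in [T3] that $\liminf\lambda^u(\mu_n)\ge\lambda^u(\mu)-\frac12\chi^u\mu\{Q\}$ for ergodic $\mu_n\to\mu$. That paper also constructs, in the orientation preserving case, periodic orbits attaining this bound for $\mu=\delta_Q$. Lemma 2.5 below extends that construction. Our lower estimates use the usual gluing construction for saturated sets, as in [O, PS].

The restriction in [T1] comes from orbits that approach the critical set too fast for long stable leaves to be constructed. We use no such leaves and discard only a countable set. Instead we show that the derivative over a return is determined, up to a bounded factor, by two integers: how long the orbit has followed the past of $\zeta_0$, and how long it will follow its future.

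Sect. 2 contains the geometric estimates, and Sect. 3 the proofs of the theorems.

## 2. Preliminaries

The letter $C$ and the symbols $\asymp$, $O$, $o$ refer to estimates uniform in points, curves and words. They may depend on $f$, except in $O(b)$ and $O(\sqrt b)$. Lengths of arcs and words are written $|\cdot|$. The geometry recalled in Sects. 2.1 and 2.2 comes from [ST1, ST2]; see [T1, Sect. 2] and [T2, Sect. 2] for the present setting.

### 2.1. The non wandering set

There is a rectangle $R\subset\{|x|<2,\ |y|<\sqrt b\}$ with $\Omega=\bigcap_{n\in\mathbb Z}f^nR$. Its unstable sides lie in $W^u$. Its stable sides $\alpha_0^-\ni Q$ and $\alpha_0^+\ni f\zeta_0$ lie in $W^s(Q)$, and $f\alpha_0^+\subset\alpha_0^-$.

The parabola $\mathcal C=R\cap f^{-1}\alpha_0^+$ is quadratically tangent to one unstable side at $\zeta_0$ and ends on the other. It cuts $R$ into closed pieces $R_0\ni Q$, $S$ and $R_1\ni P$, with $R_0\cap R_1=\{\zeta_0\}$. Points of $S\setminus\mathcal C$ leave $R$ and never come back. Let $\sigma$ be the shift on $\Sigma=\{0,1\}^{\mathbb Z}$.

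**(F1)** [ST1, Sect. 3] For each $\omega\in\Sigma$ there is exactly one point $\pi\omega$ with $f^i\pi\omega\in R_{\omega_i}$ for all $i$. The map $\pi\colon\Sigma\to\Omega$ is continuous and onto, and is one-to-one except over the orbit of $\zeta_0$.

**(F2)** [ST1, Prop. 4.1], [CLR] The direction $E^u$ is continuous on $\Omega\setminus\{Q\}$, and $\inf\lambda^u>0$.

We call $\omega$ a *code* of $\pi\omega$, with *past* $\omega^-=(\omega_i)_{i<0}$ and *future* $\omega^+=(\omega_i)_{i\ge0}$. Let $\iota$ be the symbol with $Z\in R_\iota$. The two codes of $\zeta_0$ have futures $010^\infty$, $110^\infty$ and a common past $(\omega_i^*)_{i<0}$. Fix $k_0$ such that $\omega^*_{-i}=\iota$ for all $i>k_0$.

An *upright curve* is a graph $\{x=p(y):|y|\le\sqrt b\}$ with $|p|\le1.1$ and $|p'|,|p''|\le\sqrt b$. If $p\le0.6$, the implicit function theorem shows that its preimage in $\{|x|\le2,|y|\le\sqrt b\}$ consists of two upright curves. We call them the left and right *pullbacks*. The map $f$ contracts them by a factor $O(\sqrt b)$. Repeated left or right pullbacks converge in $C^1$ to the local stable manifold of $Q$ or $P$. These two manifolds are therefore upright.

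### 2.2. Inducing

Let $\alpha_1^+$ be the component of $W^s(P)\cap R$ through $P$, and $\alpha_1^-$ the other component of $R\cap f^{-1}\alpha_1^+$. Let $\Theta\subset R$ be the rectangle between them. The map $f$ sends $\Theta\setminus S$ to the right of $\alpha_1^+$, and $R\setminus\Theta$ to its left. Hence a point of $\Omega$ whose future begins with $010$ or $110$ lies in $\Theta$.

A *block* is a word $A=c10^{r-2}$ with $c\in\{0,1\}$ and $r\ge2$. Its *tail* is $0^{r-2}$. The set $\Theta\setminus S$ is the union of the first return rectangles $\Theta_A$. Points of $\Theta_A$ follow the itinerary $A$, and $f^{|A|}\Theta_A\subset\Theta$.

A *return word* is a nonempty finite concatenation of blocks. It is parsed uniquely from the right, by locating the last $1$. Stripping blocks from the right of an arbitrary word leaves $0^j$ or $10^j$. Therefore
$$010v\ \text{ is a return word for every word } v.\tag{2.1}$$

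Let $\Gamma$ be the countable family of components of $\Theta\cap W^u$, and $\gamma^\circ$ the one containing $\zeta_0$.

**(F3)** [T1, Sects. 2.2, 2.3] Each $\gamma\in\Gamma$ joins $\alpha_1^-$ to $\alpha_1^+$ and has slope and curvature at most $\sqrt b$. For every block $A$, the set $\gamma_A=\gamma\cap\Theta_A$ is an arc and $f^{|A|}\gamma_A\in\Gamma$. The arcs $\gamma_{c1},\gamma_{c10},\gamma_{c100},\dots$ are consecutive and converge to a point $z^c(\gamma)\in\mathcal C\cap R_c$.

By iteration, each return word $w$ defines an arc $\gamma_w\subset\gamma$ and a curve $\gamma\cdot w=f^{|w|}\gamma_w\in\Gamma$. Let $\bar\gamma_w$ be the closure of $\bigcup_{j\ge0}\gamma_{w0^j}$, which is again an arc.

**(F4)** [T1, Lemma 2.1], [T2, Lemma 2.15] The map $f^{|w|}$ has uniformly bounded distortion on $\gamma_w$. That is, $\|D_zf^{|w|}|T_z\gamma\|\asymp|\gamma_w|^{-1}$ for all $z\in\gamma_w$.

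No point of $\Theta$ is a forward image of $\zeta_0$, so backward itineraries of points of $\Theta$ are unique. In particular, the arcs $\gamma_w$ for different return words of equal length are disjoint. The backward iterates of $\gamma\in\Gamma$ are connected subsets of $(R_0\cup R_1)\setminus\{\zeta_0\}$. Hence all points of $\gamma$ have the same past, and the past of $\gamma\cdot w$ is that of $\gamma$ followed by $w$.

A future is *admissible* if it is an infinite concatenation of blocks, or a finite one followed by $c10^\infty$. Points of $\Omega\cap\Theta$ have admissible futures. Conversely, by nested arcs, each $\gamma$ contains a point $\gamma(\omega^+)\in\Omega$ with any given admissible future. Let $F_w$ be the set of admissible futures with $\gamma(\omega^+)\in\bar\gamma_w$ for all $\gamma$. Considering the prefixes that do not end at the first symbol of a block, we get:

**(2.2)** For every admissible $\omega^+$ and $n\ge2$, its prefix of length $n$ or $n+1$ is a return word $w$ with $\omega^+\in F_w$.

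Let $m(\gamma)\in[0,\infty]$ be the length of the longest common suffix of the pasts of $\gamma$ and $\zeta_0$. A past, or a curve with that past, is *$k$-good* if $\omega_{-i}\ne\iota$ for some $k_0<i\le k$. It is *good* if it is $k$-good for some $k$. For example, $\gamma^\sharp=\gamma^\circ\cdot010^{k_0}$ is good. By the choice of $k_0$,
$$m(\gamma\cdot w)\le|w|+k\quad\text{if }\gamma\text{ is }k\text{-good}.\tag{2.3}$$

All but countably many codes contain the pair $10$ infinitely often. Using two occurrences far apart, we see:

**(2.4)** All but countably many points of $\Omega$ have an iterate in $\Theta$ with a good past.

### 2.3. Derivatives over one return

Write $f=(f_{(1)},f_{(2)})$. For an upright curve $x=p(y)$, the function $\psi_p=p\circ f_{(2)}-f_{(1)}$ vanishes on its preimage and has nonzero gradient. It equals $a^*x^2+\mathrm{const}+O(b)$ in $C^2$. Along any $\gamma\in\Gamma$, its second derivative in $x$ thus lies in $[3,5]$. If $z',z''$ are its zeros on $\gamma$, counted with multiplicity, then
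$$|\psi_p(z)|\asymp|z-z'|\,|z-z''|\qquad(z\in\gamma).\tag{2.5}$$
Let $\psi$ be this function for the upright curve containing $\alpha_0^+$. Its zeros on $\gamma$ are $z^0(\gamma)$ and $z^1(\gamma)$. Put
$$\Delta(\gamma)=|z^0(\gamma)-z^1(\gamma)|,\qquad \theta(\gamma,A)=\Delta(\gamma)+e^{-\chi^u|A|/2}.$$

**Lemma 2.1.** *For $\gamma\in\Gamma$:*

(a) *$|\psi(z)|\asymp e^{-\chi^u|A|}$ for $z\in\gamma_A\cap\Omega$;*

(b) *$\operatorname{dist}(z,\gamma^\circ)\asymp e^{-\chi^sm(\gamma)}$ for $z\in\gamma\cap\Omega$ in a fixed small neighborhood of $\zeta_0$;*

(c) *$\Delta(\gamma)\asymp e^{-\chi^sm(\gamma)/2}$.*

*Proof.* A saddle of a planar $C^2$ diffeomorphism is $C^1$ linearizable [H]. Let $(\xi,\eta)$ be the unstable and stable linearizing coordinates near $Q$. Choose $l$ such that $\pi\omega$ lies in this chart whenever $\omega_i=0$ for $|i|\le l$.

(a) The future of $f^2z$ begins with $0^n1$, where $n=|A|-2$ or $|A|-1$. Suppose $n$ is large. Then $f^{i+2}z$ lies in the chart for $l\le i<n-l$. The last of these points has the symbol $1$ at index $l+1$, so by (F1) it is at a definite distance from $Q$. Its $\eta$-coordinate is exponentially small, so its $\xi$-coordinate has modulus $\asymp1$. Hence $|\xi(f^{l+2}z)|\asymp e^{-\chi^un}$.

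Near the compact set $\Omega\cap\mathcal C$, the $C^1$ functions $\psi$ and $\xi\circ f^{l+2}$ have nonzero gradients and vanish on the same curve. Their moduli are therefore comparable there, which gives (a) for large $|A|$. For bounded $|A|$, the point $z$ ranges over a compact set disjoint from $\mathcal C$.

(b) If $m(\gamma)=\infty$ then $\gamma=\gamma^\circ$. Otherwise $m=m(\gamma)$ is large, by (F1). The code of $z$ has $\iota$ at the indices $-m,\dots,-k_0-1$, and the other symbol at $-m-1$. The argument of (a), applied to $f^{-1}$ and a chart at $Z$, gives $|\eta(f^{-k_0-l-1}z)|\asymp e^{-\chi^sm}$. Near $\zeta_0$, the function $\eta\circ f^{-k_0-l-1}$ has nonzero gradient and vanishes on $\gamma^\circ$.

(c) For large $m(\gamma)$, the points $z^0,z^1$ lie on $\mathcal C$ near $\zeta_0$, on opposite sides of it. The tangency is quadratic, so (b) gives $|z^c-\zeta_0|\asymp e^{-\chi^sm(\gamma)/2}$, and (c) follows. For bounded $m(\gamma)$, the points $z^0$ and $z^1$ range over compact subsets of $R_0\setminus\{\zeta_0\}$ and $R_1\setminus\{\zeta_0\}$, so $\Delta\asymp1$. ∎

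**Lemma 2.2.** *For $\gamma\in\Gamma$ and a block $A$ of length $r$,*
$$|\gamma_A|\asymp|\bar\gamma_A|\asymp e^{-\chi^ur}/\theta(\gamma,A).$$
*Consequently $|\bar\gamma_w|\asymp|\gamma_w|$ for all return words, and on $\gamma_A$,*
$$\log\|Df^r|T\gamma\|=\chi^ur-\tfrac12\min\{\chi^ur,\chi^sm(\gamma)\}+O(1).\tag{2.6}$$

*Proof.* Let $c$ be the first symbol of $A$. The arc $\bar\gamma_A$ joins the endpoint $z=\gamma(A1^\infty)$ of $\gamma_A$ to $z^c(\gamma)$. Put $t=|\bar\gamma_A|$. By (2.5) and Lemma 2.1(a), $t(t+\Delta(\gamma))\asymp e^{-\chi^ur}$. Hence $t\asymp e^{-\chi^ur}/\theta(\gamma,A)$.

It follows that $|\bar\gamma_{A0^j}|\le Ce^{-\chi^uj/2}t$. So a bounded number of the arcs $\gamma_A,\gamma_{A0},\dots$ fill half of $\bar\gamma_A$. Consecutive arcs have comparable lengths, by (F4) at their common endpoint. Thus $|\gamma_A|\asymp t$. The remaining statements follow from (F4) and Lemma 2.1(c). ∎

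### 2.4. The envelope of the unstable Lyapunov exponent

The orbit of $\zeta_0$ is null for every invariant measure. So $\pi$ identifies $\mathcal M(f)$ with the space of shift invariant measures and preserves entropy. In particular $h$ is upper semicontinuous. We use the metric $d(\mu,\nu)=\sum_i2^{-i}|\mu(C_i)-\nu(C_i)|$, where $C_i$ runs over the cylinders.

For a word $w$, let $\mu_w$ be the invariant probability measure on the orbit of the periodic sequence $\cdots www\cdots$. Birkhoff sums of a continuous function $g$ on $\Sigma$ satisfy $S_ng(\omega)=n\int g\,d\mu_{\omega_0\cdots\omega_{n-1}}+o(n)$, uniformly in $\omega$. Counting occurrences of subwords also gives
$$d\Big(\mu_{w},\sum_{j=1}^l\frac{|w_j|}{|w|}\mu_{w_j}\Big)\to0\quad\text{uniformly as }\frac l{|w|}\to0,\qquad w=w_1\cdots w_l.\tag{2.7}$$
We need one consequence of the level-3 large deviation principle for coin tossing [E, Ch. IX].

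**(F5)** For every invariant $\nu$, the upper and lower limits as $n\to\infty$ of $\frac1n\log\#\{w\in\{0,1\}^n:d(\mu_w,\nu)<\varepsilon\}$ both tend to $h(\nu)$ as $\varepsilon\to0$.

For $N\ge3$, let $X_N\subset\Sigma$ be the set of sequences in which the index $0$ belongs to a run of at least $N$ zeros. Define $Y_N$ likewise with ones. Put $g=\log J^u\circ\pi$. Let $g_N=\chi^u$ on $X_N$ and $g_N=g$ elsewhere. Since $X_N$ is a closed and open neighborhood of the code of $Q$, the function $g_N$ is continuous. By Poincaré recurrence, as $N\to\infty$,
$$\mu(X_N)\to\mu\{Q\},\qquad\mu(Y_N)\to\mu\{P\},\qquad\int g_N\,d\mu\to\lambda^u(\mu).\tag{2.8}$$

In a return word $w=A_1\cdots A_l$, every maximal run of two or more zeros is the tail of one block, possibly followed by the first symbol of the next. Call that block *long* if the run has length at least $N$. There are at most $|w|/N$ long blocks. With $m_j=m(\gamma\cdot A_1\cdots A_{j-1})$, define
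$$L_N(\gamma,w)=\frac12\sum_{A_j\text{ long}}\min\{\chi^u|A_j|,\chi^sm_j\}.$$

**Lemma 2.3.** *If the length $n$ of a return word $w$ is large enough in terms of $N$, then for all $\gamma\in\Gamma$,*
$$-\frac1n\log|\gamma_w|=\int g_N\,d\mu_w-\frac1nL_N(\gamma,w)+O(1/N).$$
*The implied constant is independent of $N$.*

*Proof.* Let $\omega$ be the code of $\gamma(w1^\infty)$. By (F4), $-\log|\gamma_w|=S_ng(\omega)+O(1)$.

Over a long block $A_j$, the function $g_N$ sums to $\chi^u|A_j|+O(1)$, while the sum of $g$ is given by (2.6). Outside the long blocks, $g=g_N$ except possibly at index $0$ and at the first index after each long block. Thus $S_ng=S_ng_N-L_N+O(n/N+1)$. Finally, $S_ng_N(\omega)=n\int g_N\,d\mu_w+o(n)$ for fixed $N$. ∎

**Lemma 2.4.** *Fix $k$. Let $\gamma^{(i)}$ be $k$-good curves, and let $w_i$ be return words with $|w_i|\to\infty$ and $\mu_{w_i}\to\mu$. Then*
$$\liminf_{i\to\infty}\ -\frac1{|w_i|}\log|\gamma^{(i)}_{w_i}|\ge\lambda_*(\mu).$$

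*Proof.* Drop the index $i$, write $n=|w|$, and take $N$ large. First,
$$\sum_{A_j\text{ long}}|A_j|\le n\mu_w(X_N)+2n/N.$$
If $Z=Q$, area contraction gives $\chi^s>\chi^u$, so the minimum in $\lambda_*$ is $\chi^u\mu\{Q\}$. In this case Lemma 2.3 and (2.8) finish the proof.

Suppose $Z=P$, and let $t_j$ be the index at which $A_j$ starts. The symbols at the indices $t_j-m_j,\dots,t_j-k_0-1$ all equal $1$. For different long blocks these stretches are disjoint, because each long block has a tail of more than $k_0$ zeros. By (2.3), they reach at most $k$ places into the past of $\gamma$. Put $M=\lfloor\sqrt N\rfloor$, and distinguish the stretches according to whether they have at least $M$ nonnegative indices. This gives
$$\sum_{A_j\text{ long}}m_j\le n\mu_w(Y_M)+(k_0+M)n/N+k.$$
Hence
$$\limsup_{i\to\infty}L_N/n\le\tfrac12\min\{\chi^u\mu(X_N),\chi^s\mu(Y_M)\}+O(N^{-1/2}).$$
Apply Lemma 2.3 and let $N\to\infty$. ∎

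**Lemma 2.5.** *Let $\mu\in\mathcal M(f)$ and $\varepsilon>0$. For arbitrarily large $n$ there is a set $\mathcal W$ of return words of length $n$ such that $\#\mathcal W\ge e^{n(h(\mu)-\varepsilon)}$ and, for all $w\in\mathcal W$ and $\gamma\in\Gamma$,*
$$d(\mu_w,\mu)<\varepsilon,\qquad \|Df^n|T\gamma\|\le e^{n(\lambda_*(\mu)+\varepsilon)}\ \text{ on }\gamma_w.$$

*Proof.* Put $q_0=\mu\{Q\}$. Put $q_1=\mu\{P\}$ if $Z=P$, and $q_1=0$ otherwise. Write $\mu=q_0\delta_Q+q_1\delta_P+(1-q_0-q_1)\nu$.

By (F5) there are sets $\mathcal V_j$ of words of length $\lfloor(1-q_0-q_1)j^2\rfloor$ with $\log\#\mathcal V_j\ge j^2h(\mu)-o(j^2)$, such that $\mu_v\to\nu$ uniformly over $v\in\mathcal V_j$. If $q_0+q_1=1$, use only the empty word. Define
$$\tau_j=\big(1^{\lfloor q_1j\rfloor}\,\omega^*_{-k_0}\cdots\omega^*_{-1}\ 01\ 0^{\lfloor q_0j\rfloor}\big)^j,\qquad\mathcal W_j=\{010\,v\,\tau_j:v\in\mathcal V_j\}.$$
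By (2.1), these are return words, of a common length $n=j^2+O(j)$. By (2.7), $\mu_w\to\mu$ uniformly over $w\in\mathcal W_j$.

Fix $N$. If $q_0>0$ and $j$ is large, each displayed pair $01$ starts a long block of length greater than $q_0j$. From the second copy on, this pair is preceded by $\iota^{\lfloor\mu\{Z\}j\rfloor}\omega^*_{-k_0}\cdots\omega^*_{-1}$. Therefore, uniformly in $\gamma$,
$$L_N(\gamma,w)\ge\tfrac n2\min\{\chi^u\mu\{Q\},\chi^s\mu\{Z\}\}-o(n).$$
This inequality is trivial if $q_0=0$. Take $N$ large and then $j$ large, and apply Lemma 2.3, (2.8) and (F4). ∎

Since $\lambda^u(\mu)\ge\chi^u\mu\{Q\}$, we have $\lambda_*\ge\lambda^u/2$. So $\lambda_*$ is bounded away from zero, and we may set $D=h/\lambda_*$.

**Corollary 2.6.**

(a) *Every $\mu$ is a limit of measures $\mu_i$ with $\liminf h(\mu_i)\ge h(\mu)$ and $\limsup\lambda^u(\mu_i)\le\lambda_*(\mu)$.*

(b) *$\lambda_*$ is the largest lower semicontinuous function not exceeding $\lambda^u$. In particular, $D$ is upper semicontinuous.*

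*Proof.* (a) Take $\mathcal W$ from Lemma 2.5. Consider the uniform Bernoulli measure on bi-infinite concatenations of its words, and average it over $\sigma^i$, $0\le i<n$. The result has entropy $\frac1n\log\#\mathcal W$. It lies within $\varepsilon+o(1)$ of $\mu$ as $n\to\infty$.

Each such concatenation $\omega$ is a limit of codes of points on the arcs $\gamma_w$, $w\in\mathcal W$: replace its remote past with the past of $\gamma^\circ$. As $g$ is continuous at each point of the orbit of $\omega$, we get $S_ng(\omega)\le n(\lambda_*(\mu)+\varepsilon)$. This bounds the exponent.

(b) Let $\mu_i\to\mu$. Lemma 2.5 gives return words $w_i$ with $|w_i|\to\infty$, $\mu_{w_i}\to\mu$ and $-|w_i|^{-1}\log|\gamma^\sharp_{w_i}|\le\lambda_*(\mu_i)+o(1)$. By Lemma 2.4, $\lambda_*(\mu)\le\liminf\lambda_*(\mu_i)$. Maximality follows from (a). ∎

### 2.5. Estimates across unstable curves

This subsection is used only for Theorem C.

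The convex combinations of the two upright curves containing $\alpha_1^\pm$ foliate $\Theta$. For $z\in\Theta$ and $\gamma'\in\Gamma$, let $[z,\gamma']$ be the point of $\gamma'$ on the leaf through $z$. Let $d^\perp(z,\gamma')$ be the distance from $z$ to the tangent line of $\gamma'$ at that point. By transversality,
$$d^\perp(z,\gamma')\asymp|z-[z,\gamma']|\asymp\operatorname{dist}(z,\gamma').$$
Put $\Lambda_n(z)=|\det D_zf^n|/\|D_zf^n|E_z^u\|$ and $J=\sup_R|\det Df|=O(b)$. By (F4),
$$\Lambda_{|w|}\le CJ^{|w|}\quad\text{on }\gamma_w\cap\Omega.\tag{2.9}$$

**Lemma 2.7.** *Let $\gamma,\gamma'\in\Gamma$, let $A$ be a block of length $r$, and let $z\in\gamma_A\cap\Omega$. Put $\hat z=f^{-r}[f^rz,\gamma'\cdot A]\in\gamma'_A$. Then:*

(a) *$|z-\hat z|\le Cd^\perp(z,\gamma')/\theta(\gamma,A)$;*

(b) *$d^\perp(f^rz,\gamma'\cdot A)\le e^{o(r)}\Lambda_r(z)\,d^\perp(z,\gamma')$ as $r\to\infty$.*

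*Proof.* (a) Let $c$ be the first symbol of $A$, and let $A'$ be the block obtained by changing it. Put $\check z=f^{-r}[f^rz,\gamma'\cdot A']\in R_{1-c}$.

Starting from the leaf through $f^rz$, take $r-2$ left pullbacks and then one right pullback. The resulting upright curve $x=p(y)$ contains $fz$, $f\hat z$ and $f\check z$. So $\hat z,\check z$ are the zeros of $\psi_p$ on $\gamma'$, and $|\psi_p([z,\gamma'])|\le Cd^\perp(z,\gamma')$. By (2.5),
$$|z-\hat z|\,|z-\check z|\le Cd^\perp(z,\gamma').$$

It remains to show that $\operatorname{dist}(z,R_{1-c})\ge\theta(\gamma,A)/C$. Away from $\zeta_0$ this holds by compactness. Near $\zeta_0$, the sets $R_0,R_1$ are opposite cusps between $\gamma^\circ$ and $\mathcal C$. There $\operatorname{dist}(z,R_{1-c})\asymp|z-\zeta_0|$ and
$$|\psi(z)|+\operatorname{dist}(z,\gamma^\circ)\le C|z-\zeta_0|^2.$$
The left side is $\asymp\theta(\gamma,A)^2$ by Lemma 2.1.

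(b) Let $\kappa$ be the modulus of the stable eigenvalue of $Q$. For $1\le i\le r$, the points $f^iz,f^i\hat z$ bound an arc on one of the upright curves above. When $i$ and $r-i$ are large, this arc is close to $Q$ and nearly tangent to its stable direction. Hence
$$|f^rz-f^r\hat z|\le e^{o(r)}\kappa^r|z-\hat z|.$$
Also $|\det D_zf^r|=(\kappa e^{\chi^u})^re^{o(r)}$, so Lemma 2.2 gives $\Lambda_r(z)=e^{o(r)}\kappa^r/\theta(\gamma,A)$. Combine these estimates with (a). ∎

**Lemma 2.8.** *Let $\varepsilon>0$. For $\gamma,\gamma'\in\Gamma$, a return word $w$ of length $n$, and $z\in\gamma_w\cap\Omega$,*
$$d^\perp(f^nz,\gamma'\cdot w)\le C_\varepsilon e^{\varepsilon n}\Lambda_n(z)\,d^\perp(z,\gamma').$$
*If all blocks of $w$ have length at most $N$, then also*
$$d^\perp(f^nz,\gamma'\cdot w)\ge C_{\varepsilon,N}^{-1}e^{-\varepsilon n}\Lambda_n(z)\,d^\perp(z,\gamma').$$

*Proof.* Assume $\gamma\ne\gamma'$. By Lemma 2.7(b), the upper bound holds with constant $1$ for single blocks longer than some $N_\varepsilon$.

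Consider a block $A$ of length $r\le N$. Put $F=f^r$ and $\rho=d^\perp(z,\gamma')$, and let $T$ be a unit tangent vector of $\gamma'$ at $\hat z$. Lemma 2.7(a) gives $|z-\hat z|\le C_N\rho$. Since $F^{\pm1}$ are Lipschitz, the ratio
$$d^\perp(Fz,\gamma'\cdot A)\big/\big(\Lambda_r(z)\rho\big)$$
lies in $[C_N^{-1},C_N]$.

The curvature bound gives $|(z-\hat z)\wedge T|=\rho+O_N(\rho^2)$. By Taylor's formula,
$$d^\perp(Fz,\gamma'\cdot A)=\frac{|\det D_{\hat z}F|}{\|D_{\hat z}F\,T\|}\,\rho+O_N(\rho^2).$$
Suppose the pasts of $\gamma,\gamma'$ have a long common suffix. By (F1), the point $z'\in\gamma'$ with the future of $z$ is close to $z$. Thus $\rho$ is small and $\hat z$ is close to $z'$. By (F2), $T$ is nearly parallel to $E_z^u$. The ratio then lies in $[e^{-\varepsilon},e^\varepsilon]$.

Multiply these estimates over the blocks of $w$. The common suffix is long enough at all but a bounded number of them. ∎

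**Lemma 2.9.** *Let $\gamma$ be $k$-good, let $\gamma'\in\Gamma$, and let $\omega^+$ be admissible. Then*
$$|\gamma(\omega^+)-\gamma'(\omega^+)|\le C_k\,d^\perp(\gamma(\omega^+),\gamma').$$

*Proof.* By continuity we may assume that $\omega^+=A_1A_2\cdots$ has infinitely many blocks. Put $z=\gamma(\omega^+)$, $w_j=A_1\cdots A_j$ and $t_j=|w_j|$. Define
$$y_j=f^{-t_j}[f^{t_j}z,\gamma'\cdot w_j]\in\gamma'_{w_j},\qquad y_0=[z,\gamma'].$$
By (F1), these nested arcs shrink to $\gamma'(\omega^+)$.

By (F4), $f^{-t_j}$ is uniformly Lipschitz on $\gamma'\cdot w_j$. Lemma 2.7(a) therefore gives the first inequality below. The second follows from Lemma 2.8, (2.9), Lemma 2.1(c) and (2.3):
$$|y_j-y_{j+1}|\le C\,\frac{d^\perp(f^{t_j}z,\gamma'\cdot w_j)}{\Delta(\gamma\cdot w_j)}\le C_k\big(eJe^{\chi^s/2}\big)^{t_j}d^\perp(z,\gamma').$$
The hypothesis on $\det Df$ gives $e^{-\chi^s}\ge J/C_0$, with $C_0$ independent of $b$. Thus $eJe^{\chi^s/2}\le e\sqrt{C_0J}<1/2$. Sum over $j$. ∎

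## 3. Proofs of the theorems

### 3.1. Outline

In Sects. 3.2 and 3.3 we estimate dimensions in $W^u$ from below and from above, which proves Theorem B. Theorem A is deduced in Sect. 3.4. In Sects. 3.5 and 3.6 we add the contribution of the pasts and prove Theorem C.

### 3.2. Lower estimate in $W^u$

**Proposition 3.1.** *Let $K\subset\mathcal M(f)$ be nonempty, compact and connected. Let $s=0$ or $0<s<\inf_KD$. There is a probability measure $\mathfrak m$ on admissible futures with the following properties.*

- *Every point whose future is in the support of $\mathfrak m$ belongs to $G_K$.*
- *For every $\gamma\in\Gamma$, the image $\mathfrak m_\gamma$ of $\mathfrak m$ under $\omega^+\mapsto\gamma(\omega^+)$ satisfies $\mathfrak m_\gamma(I)\le C|I|^s$ for all arcs $I\subset\gamma$.*

*Proof.* By connectedness, choose $\mu_i\in K$ with $d(\mu_i,\mu_{i+1})\to0$ whose set of accumulation points is $K$. Apply Lemma 2.5 to $\mu_i$ with $\varepsilon=1/i$, obtaining sets $\mathcal W_i$ of words of lengths $n_i\to\infty$. Choose integers $N_i$ such that $T_i=\sum_{j\le i}N_jn_j$ satisfies $T_{i-1}+n_{i+1}=o(T_i)$.

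Concatenate independently and uniformly chosen words: first $N_1$ from $\mathcal W_1$, then $N_2$ from $\mathcal W_2$, and so on. Let $\mathfrak m$ be the law of the result. Let $w$ be a prefix of length between $T_i$ and $T_{i+1}$. By (2.7), $\mu_w$ is within $o(1)$ of a convex combination of $\mu_i$ and $\mu_{i+1}$, hence within $o(1)$ of $\mu_i$. This gives the first property.

Suppose the $j$-th word is taken from $\mathcal W_{i(j)}$, and put
$$H_l=\sum_{j\le l}\log\#\mathcal W_{i(j)},\qquad E_l=\sum_{j\le l}n_{i(j)}\Big(\lambda_*(\mu_{i(j)})+\frac1{i(j)}\Big).$$
Then $E_{l+1}/E_l\to1$ and $\liminf H_l/E_l\ge\inf_KD$.

The arcs $\gamma_w$ given by the first $l$ words are disjoint and have mass $e^{-H_l}$. By Lemma 2.5 and the chain rule, they have length at least $C^{-1}e^{-E_l}$. An arc $I$ with $C^{-1}e^{-E_{l+1}}<|I|\le C^{-1}e^{-E_l}$ meets at most three of them. So $\mathfrak m_\gamma(I)\le3e^{-H_l}\le C'|I|^s$. ∎

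By the mass distribution principle, $\dim_H^u(G_K\cap W^u)\ge\inf_KD$.

### 3.3. Upper estimate in $W^u$

For $k\ge k_0+2$ and a return word $w$, let $\ell_k(w)$ be the supremum of $|\bar\gamma_w|$ over all $k$-good curves $\gamma$.

**Lemma 3.2.** *If $s>D(\mu)$, then $\mu$ has an open neighborhood $U$ such that*
$$\sum_{w:\ \mu_w\in U}\ell_k(w)^s<\infty,$$
*where the sum is over return words.*

*Proof.* Choose $\varepsilon>0$ with $s(\lambda_*(\mu)-\varepsilon)>h(\mu)+\varepsilon$. By Lemmas 2.2 and 2.4, arguing by contradiction, there is $U$ such that
$$\ell_k(w)\le e^{-|w|(\lambda_*(\mu)-\varepsilon)}$$
whenever $\mu_w\in U$ and $|w|$ is large. By (F5), after shrinking $U$, the number of such words of length $n$ is at most $e^{n(h(\mu)+\varepsilon)}$ for large $n$. ∎

Let $\gamma$ be $k$-good, and let $z\in\gamma\cap\Omega$ satisfy $V(z)\cap U\ne\emptyset$. By (2.2), $z\in\bar\gamma_w$ for infinitely many of the words in Lemma 3.2. These points therefore form a set of zero $s$-dimensional Hausdorff measure.

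Now let $\mathcal F\subset\mathcal M(f)$ be nonempty and $s>\sup_{\mathcal F}D$. For each $k$, countably many such sets $U$ cover $\mathcal F$. Both $V$ and dimension are invariant under $f$. Using (2.4) and countable stability, we obtain
$$\dim_H^u\{z\in\Omega^u:V(z)\cap\mathcal F\ne\emptyset\}\le\sup_{\mathcal F}D.\tag{3.1}$$
Taking $\mathcal F=\{\mu\}$ for each $\mu\in K$ gives $\dim_H^u(G_K\cap W^u)\le\inf_KD$. Together with Sect. 3.2 and Corollary 2.6(b), this proves Theorem B. ∎

### 3.4. The conditional variational principle

Let $M_\beta=\{\mu:\int\varphi\,d\mu=\beta\}$. For every $\mu\in M_\beta$,
$$G_{\{\mu\}}\subset\Omega_\varphi(\beta)\subset\{z\in\Omega:V(z)\cap M_\beta\ne\emptyset\}.\tag{3.2}$$
By Theorem B, (3.1) and the upper semicontinuity of $D$,
$$B_\varphi^u(\beta)=\max_{M_\beta}D.\tag{3.3}$$
Since $h/\lambda^u\le D$, upper semicontinuity and compactness give
$$\sup_{M_\beta}\frac h{\lambda^u}\le\lim_{\varepsilon\to0}\sup\Big\{\frac{h(\mu)}{\lambda^u(\mu)}:\Big|\int\varphi\,d\mu-\beta\Big|<\varepsilon\Big\}\le\max_{M_\beta}D.$$
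Let $\mu$ attain the maximum. We must show that $\sup_{M_\beta}h/\lambda^u\ge D(\mu)$, and we may assume $h(\mu)>0$. Fix measures $\mu^\pm$ realizing the endpoints of $I_\varphi$.

*Interior $\beta$.* Take $\mu_i\to\mu$ from Corollary 2.6(a). For suitable signs and $t_i\to0$, the measures $(1-t_i)\mu_i+t_i\mu^\pm$ belong to $M_\beta$. The functions $h$ and $\lambda^u$ are affine and bounded. So the lower limit of $h/\lambda^u$ along these measures is at least $D(\mu)$.

*Endpoint $\beta$.* Write $\mu=q\delta_Q+(1-q)\nu$ with $q=\mu\{Q\}<1$. Because $\beta$ is an endpoint, $\nu\in M_\beta$. Moreover,
$$h(\mu)=(1-q)h(\nu),\qquad \lambda_*(\mu)\ge\lambda^u(\mu)-q\chi^u=(1-q)\lambda^u(\nu).$$
Hence $D(\mu)\le h(\nu)/\lambda^u(\nu)$.

Finally, (3.3) shows that $B_\varphi^u$ is upper semicontinuous. If $\beta'\to\beta$ in $I_\varphi$, then $M_{\beta'}$ contains a measure $(1-t)\mu+t\mu^\pm$ with $t\to0$. The explicit formula for $\lambda_*$ shows that $D$ is continuous along segments. So $B_\varphi^u$ is also lower semicontinuous. This proves Theorem A. ∎

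### 3.5. Lower estimate in the plane

Take $K$, $s$ and $\mathfrak m$ as in Proposition 3.1. Fix $\mu\in\mathcal M(f)$ and $0<\varepsilon<h(\mu)$. Use Lemma 2.5 with a smaller tolerance, together with $\lambda_*\le\lambda^u$ and the continuity of $\log|\det Df|$. We obtain a set $\mathcal W$ of return words of length $n$ with
$$\#\mathcal W\ge e^{n(h(\mu)-\varepsilon)},\qquad\Lambda_n\ge e^{-n(\lambda^s(\mu)+\varepsilon)}\ \text{ on }\gamma_w\cap\Omega\quad(w\in\mathcal W,\ \gamma\in\Gamma).$$

Let $\mathfrak n_i$ be the average of the measures $\mathfrak m_{\gamma^\circ\cdot v}$ over $v\in\mathcal W^i$. These measures converge to the $\pi$-image $\mathfrak n$ of the product of a Bernoulli measure on pasts with $\mathfrak m$. The limit is carried by $G_K$.

Suppose $v,v'\in\mathcal W^i$ differ in one of their last $l$ words. Remove the words they have in common at the end. The two resulting curves lie in different members of the finite family of disjoint compact sets
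$$\Theta\cap\bigcap_{j=1}^nf^jR_{w_{n-j}},\qquad w=w_0\cdots w_{n-1}\in\mathcal W.$$
They are thus a definite distance apart. Restoring the common words and applying the lower bound in Lemma 2.8, we get
$$\operatorname{dist}(z,\gamma^\circ\cdot v')\ge\rho_l:=C^{-1}e^{-ln(\lambda^s(\mu)+2\varepsilon)}\qquad\text{for all }z\in\Omega\cap(\gamma^\circ\cdot v).$$

Hence, for $i\ge l$, a disc of diameter less than $\rho_l$ meets $\Omega\cap(\gamma^\circ\cdot v)$ for at most a fraction $(\#\mathcal W)^{-l}$ of the words $v$. Each intersection lies in an arc of length at most twice the diameter. Use Proposition 3.1 on these arcs and let $i\to\infty$. Every open disc of radius $\rho$ then has $\mathfrak n$-measure at most $C\rho^{s+t}$, where
$$t=\frac{h(\mu)-\varepsilon}{\lambda^s(\mu)+2\varepsilon}.$$
Since $s$, $\mu$ and $\varepsilon$ are arbitrary,
$$\dim_HG_K\ge\inf_KD+t^s.\tag{3.4}$$

### 3.6. Upper estimate in the plane

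Every past is the limit, as $j\to\infty$, of the pasts of the curves $\gamma^\circ\cdot010\,\omega_{-j}\cdots\omega_{-1}$. For large $j$ this approximation preserves any given suffix, and in particular $k$-goodness. By (F1), distance estimates may therefore be checked on curves $\gamma^\circ\cdot w$ with $w$ a long return word.

**Lemma 3.3.** *Fix $k$ and $t>t^s$. For all small $\rho>0$, the $k$-good pasts can be divided into at most $C\rho^{-t}$ classes with the following property. Two points with a common admissible future and with pasts in the same class are within $C\rho$ of each other.*

*Proof.* Fix $t^s<t'<t$ and a small $\varepsilon>0$. For a return word $v$, put
$$H(v)=e^{\varepsilon|v|}\sup\{\Lambda_{|v|}(z):z\in\gamma^\sharp_v\cap\Omega\}.$$
By (F4),
$$\log H(v)=\log|\gamma^\sharp_v|+|v|\Big(\int\log|\det Df|\,d\mu_v+\varepsilon+o(1)\Big).$$
By Corollary 2.6(a), every $\mu$ satisfies
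$$h(\mu)\le t^s\Big(\lambda_*(\mu)-\int\log|\det Df|\,d\mu\Big),$$
and the quantity in parentheses is bounded away from zero. So for small $\varepsilon$, the proof of Lemma 3.2 gives each $\mu$ a neighborhood $U$ with $\sum_{\mu_v\in U}H(v)^{t'}<\infty$. By compactness, the sum over all return words is finite. At most $C\rho^{-t'}$ words thus have $H(v)>\rho$.

Given a past, strip blocks from its right end for as long as this is possible and the word removed satisfies $H>\rho$. Let $v$ be the word removed, possibly empty, and put $L=\lceil\log(1/\rho)\rceil$. There are two cases:

1. $v$ is preceded by $0^L$;
2. $v$ is preceded by a block $A$ with $|A|<L+2$ and $H(Av)\le\rho$.

Classify the past by its suffix $0^Lv$ or $Av$. There are at most $CL\rho^{-t'}\le C\rho^{-t}$ classes.

Let $\gamma,\tilde\gamma$ be $k$-good curves of the form $\gamma^\circ\cdot w$, with $w$ long, whose pasts have the suffix defining a class. Let $\omega^+$ be admissible.

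In case 1, write $\gamma=\gamma'\cdot v$ and $\tilde\gamma=\tilde\gamma'\cdot v$. The pasts of $\gamma',\tilde\gamma'$ end with $0^L$. Any leaf of the foliation of $\Theta$ meets these two curves at the $f^L$-images of two points of its $L$-th left pullback. The intersection points are therefore within $Ce^{-L}\le C\rho$ of each other. Lemma 2.8, (2.9) and Lemma 2.9 give $|\gamma(\omega^+)-\tilde\gamma(\omega^+)|\le C\rho$.

In case 2, write $\gamma=\gamma'\cdot Av$ and put $z=(\gamma^\sharp\cdot Av)(\omega^+)$. Lemma 2.8 gives $d^\perp(z,\gamma)\le CH(Av)\le C\rho$. For small $\rho$, the inequality $H(Av)\le\rho$ forces $|Av|\ge k$, so $\gamma^\sharp\cdot Av$ is $k$-good. Lemma 2.9 then gives $|z-\gamma(\omega^+)|\le C\rho$. The same holds for $\tilde\gamma$. ∎

Let $s>D(\mu)$ and $t>t^s$, and take $U$ from Lemma 3.2. For a long return word $w$ with $\mu_w\in U$, consider the points with $k$-good past and with future in $F_w$. Two of them with the same past are within $\ell_k(w)$ of each other. By Lemma 3.3 with $\rho=\ell_k(w)$, all these points are covered by $C\ell_k(w)^{-t}$ sets of diameter at most $C\ell_k(w)$. The $(s+t)$-th powers of these diameters sum to at most $C\ell_k(w)^s$, which is summable over $w$.

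By (2.2), the points $z\in\Omega\cap\Theta$ with $k$-good past and $V(z)\cap U\ne\emptyset$ therefore form a set of dimension at most $s+t$. As in Sect. 3.3, it follows that
$$\dim_H\{z\in\Omega:V(z)\cap\mathcal F\ne\emptyset\}\le\sup_{\mathcal F}D+t^s\tag{3.5}$$
for every nonempty $\mathcal F\subset\mathcal M(f)$.

Estimates (3.4) and (3.5) give $\dim_HG_K=\inf_KD+t^s$. Together with (3.2) and (3.3), they give $\dim_H\Omega_\varphi(\beta)=B_\varphi^u(\beta)+t^s$. A constant $\varphi$ yields the formula for $\dim_H\Omega$. This proves Theorem C. ∎
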